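# Convergent Thermofield Theory of Large *N* Matrix Models

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct the large $N$ thermofield double of quartic matrix quantum mechanics at every positive coupling and temperature. Its loops have a complete $1/N$ expansion, and the planar terms are geometrically convergent series whose coefficients are computed in the free theory. The energy, free energy and two-sided correlator obey upper and lower bounds that close at an explicit rate. The proofs rest on an exact representation of the interacting theory as an average of complex Gaussian theories.

## 1 Introduction

The thermofield double (TFD) of a large $N$ system is the boundary description of an eternal black hole [1]. Jevicki, Liu and Zheng [2] constructed it for ungauged matrix quantum mechanics in loop space, exactly in the free case and numerically with a quartic interaction. Their interacting solution rests on a conjectured dynamical symmetry and has no estimate of the truncation error. Its temperature is assigned by a fit to low and high temperature asymptotics.

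The thermal bootstrap gives rigorous and numerically tight bounds for the same model [3–6], and a loop space bootstrap exists for ground states [7]. The thermal hierarchy is known to converge for lattice systems with finite-dimensional sites [8]. We know of no convergence proof for planar matrix quantum mechanics.

Rigorous large $N$ results mostly concern matrix integrals. With several matrices, the planar limit and its local analyticity are known under convexity assumptions [9]. The $1/N$ expansion is known near the Gaussian point [10,11]; in [11], order $h$ requires the Hessian of the interaction to be of size $1/h$. The loop vertex expansion [12] gives analyticity uniformly in $N$, and has been extended to large coupling for a single quartic matrix integral [13]. The Stieltjes property in the coupling, which gives convergent Padé bounds, is known for the levels of one anharmonic oscillator [14] and for some exactly known quantities in planar $\mathcal N=4$ theory [15].

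The present work gives a convergent solution of the interacting thermofield problem of [2], and of a class of multi-matrix extensions. The temperature is an input, the coupling is unrestricted, and the error is bounded in advance. The new step is to show that a quartic coupling can be traded for a random complex shift of the quadratic action whose real part is *nonnegative*. This controls all loops in the entire cut coupling plane, uniformly in $N$.

Section 2 defines the loops and states the results. Section 3 treats the free theory with a complex action, and Section 4 the interacting theory. Appendix A contains the loop space estimates, and Appendix B continues the $1/N$ expansion to arbitrary coupling.

## 2 Thermofield loops

Take $d$ Hermitian matrices $M_i=\sqrt N X_i$, with no singlet constraint, and

$$
H=\frac12\sum_i\operatorname{tr}(\Pi_i^2+M_i^2)+gN\operatorname{tr}U(X),\qquad
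U=\sum_b W_b^2,\qquad W_b=\sum_{ij}\kappa^b_{ij}X_iX_j . \tag{2.1}
$$

The $\kappa^b$ are finitely many nonzero positive semi-definite Hermitian matrices, so that $W_b\succeq0$. The model of [2] is $U=X^4$. Other examples are $(\sum_iX_i^2)^2$ and $(X_1^2+X_2^2)^2-\lambda[X_1,X_2]^2$ with $0\le\lambda\le1$.

The TFD wave function is $Z^{-1/2}\langle M|e^{-\beta H/2}|\tilde M\rangle$. By the Feynman–Kac formula, its square is the joint law of $X=X(0)$ and $\tilde X=X(\beta/2)$ on the thermal circle. The path measure has weight $e^{-g\,\mathcal U}$, with $\mathcal U=N\int_0^\beta\operatorname{tr}U(X(\tau))\,d\tau$, relative to the Gaussian measure with propagator $\Delta/N$:

$$
\Delta(\tau)=\frac{\cosh(\beta/2-|\tau|)}{2\sinh(\beta/2)},\qquad
0<\Delta\le c\equiv\frac12\coth\frac\beta2,\qquad \int_0^\beta\Delta\,d\tau=1 . \tag{2.2}
$$

For a word $C$ in the letters $X_i(\tau)$, put $\phi(C)=N^{-1}\operatorname{tr}C$. Thermofield loops are those with all times in $\{0,\beta/2\}$. A *monomial* is a product $\mathcal O=\phi(C_1)\cdots\phi(C_r)$, and its degree is the total length. Odd degrees have zero average, so we take the degree to be $2k\ge2$. The free energy and energy, divided by $N^2$, satisfy

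$$
\partial_gF=\langle\phi(U)\rangle,\qquad E=\sum_i\langle\phi(X_i^2)\rangle+3g\langle\phi(U)\rangle , \tag{2.3}
$$

the second by the virial theorem.

Let $U_i$ be the matrix gradient of $\operatorname{tr}U$ with respect to $X_i$. Let $4u$ be the maximum over $i$ of the sum of the absolute values of its coefficients, so that $u=1$ for $U=X^4$. Define

$$
g_0=\frac1{48uc},\qquad w=\frac{\sqrt{1+g/g_0}-1}{\sqrt{1+g/g_0}+1}. \tag{2.4}
$$

Every $g>0$ has $0<w<1$. We prove the following for all $0<\beta<\infty$.

**(i) Cut plane.** For every $N$, $\langle\mathcal O\rangle$ continues analytically to $|\arg g|<\pi$, where

$$
|\langle\mathcal O\rangle|\le(2k)!\left(\frac{c}{2\cos(\frac12\arg g)}\right)^k . \tag{2.5}
$$

**(ii) Complete $1/N$ expansion.** There are analytic functions $\mathcal O^{(h)}(g)$ such that, for every $J$,

$$
\langle\mathcal O\rangle=\sum_{h<J}N^{-2h}\,\mathcal O^{(h)}(g)+O(N^{-2J}), \tag{2.6}
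$$

uniformly in the times and on compact subsets of the cut plane.

**(iii) Planar loops.** Let $\sum a_ng^n$ be the planar perturbation series of a loop of length $2k$. Then for every $g\ge0$,

$$
\lim_{N\to\infty}\langle\phi(C)\rangle=a_0+\sum_{n\ge1}b_nw^n,\qquad
b_n=\sum_{j=1}^n\binom{n+j-1}{2j-1}(4g_0)^ja_j , \tag{2.7}
$$

$$
|b_n|\le e\,(2k)!\,(2c)^k\,(n+1)^{2k}. \tag{2.8}
$$

**(iv) Two-sided bounds.** Let $f$ be $\langle\phi(U)\rangle$, or $(F(g)-F(0))/g$, or $\langle\phi(Y^2)\rangle$ with $Y$ a real linear combination of letters. For every $N\le\infty$ there is a finite positive measure $\nu$ with

$$
f(g)=\int_0^\infty\frac{d\nu(s)}{1+gs}. \tag{2.9}
$$

For $g>0$ the Padé approximants $f_{[n-1/n]}$ and $f_{[n/n]}$ converge to $f$ from below and above. At $N=\infty$,

$$
f_{[n-1/n]}\le f\le f_{[n/n]}\le f_{[n-1/n]}+4f(0)\,w^{2n}. \tag{2.10}
$$

**(v) Temperature and real time.** At fixed $g>0$ and fixed ratios $\tau/\beta$, each $\mathcal O^{(h)}$ is analytic in $|\arg\beta|<\pi/3$. The two-sided correlators $\langle0(\beta)|\mathcal O(t)\tilde{\mathcal O}'|0(\beta)\rangle$ of equal-time monomials have a complete $1/N^2$ expansion at every real $t$.

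By (2.3), statement (iv) brackets the energy, the free energy and the entanglement entropy $N^2\beta(E-F)$. Taking $Y=X\pm\tilde X$, it also brackets $y=\langle\phi(X\tilde X)\rangle$, whose temperature dependence was fitted in [2].

## 3 Free theory

### 3.1 Complex Gaussian loops

We first cut off the Matsubara modes:

$$
X_i(\tau)=N^{-1/2}\sum_{|m|\le\Lambda}e_m(\tau)\,x_{i,m}.
$$

Here $e_m$ is the real orthonormal Fourier basis. Collect the Hermitian matrices $x_{i,m}$ into a vector $x\in\mathbb R^{n_\Lambda}$, with the trace inner product. The free action is $\frac12x^TLx$, where $L$ is diagonal with entries $1+(2\pi m/\beta)^2$. The cutoff propagator at coincident times is at most $c$.

Consider the normalized weight $e^{-x^TAx/2}$, with $A$ complex symmetric and not necessarily U($N$) invariant. We claim that, for $\sigma>0$,

$$
\operatorname{Re}A\succeq\sigma L\quad\Longrightarrow\quad|\langle\mathcal O\rangle_A|\le(2k)!\left(\frac{c}{2\sigma}\right)^k . \tag{3.1}
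$$

Bounds of this kind on pairings go back to Buchholz [16]. We give a direct proof.

Write $A^{-1}=SRS$ with $S=(\sigma L)^{-1/2}$. Since $\operatorname{Re}(SAS)\succeq1$, we have $\|R\|\le1$. Wick's theorem gives $(2k-1)!!$ pairings. Each is linear in its $k$ copies of $R$, which we may vary independently. Every matrix of norm at most one is a convex combination of unitaries, so it suffices to treat unitary $R_1,\dots,R_k$.

Let $\xi_1,\dots,\xi_k$ be independent standard complex Gaussian vectors. Evaluate the two letters of the $p$-th pair at $x=S\xi_p$ and $x=SR_p^T\bar\xi_p$. Averaging over the $\xi_p$ reproduces exactly the chosen pairing.

Each letter is now a matrix $Y$ with independent complex Gaussian entries of equal variance, at most $c/(\sigma N)$. Hölder's inequality, for normalized traces and then for the average, bounds the pairing by

$$
\max_Y\ \mathbb E\,N^{-1}\operatorname{tr}(YY^\dagger)^k\le k!\,(c/\sigma)^k .
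$$

The last step holds because there are $k!$ contractions, each with a nonpositive power of $N$. Since $(2k-1)!!\,k!=(2k)!/2^k$, this proves (3.1).

### 3.2 Expansion about the free theory

We need two weak coupling facts for the theory without cutoff. Put $g_1=1/(1024uc)$.

- **(a)** The expansion (2.6) holds uniformly for real $0\le g\le g_1$. Each $\mathcal O^{(h)}$ is analytic in $|g|<g_1$, and its Taylor series is the $N^{-2h}$ part of Feynman perturbation theory.
- **(b)** The planar series of every loop converges for $|g|<g_0$.

Both are derived from loop splitting and joining in Appendix A.

## 4 Interacting theory

### 4.1 Coupling flow

With the cutoff in place, $\mathcal U=|q(x)|^2$, where $q(x)=(\sqrt N\,W_b(X(\cdot)))_b$ lies in a finite-dimensional real space with inner product $\sum_b\int d\tau\operatorname{tr}$. In an orthonormal basis its components are $q_a=\frac12x^TQ_ax$, with $Q_a$ real symmetric. The product of two positive matrices has nonnegative trace, so

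$$
q(x)\cdot q(x')\ge0\qquad\text{for all }x,x' . \tag{4.1}
$$

This is the only property of the model used in this subsection.

Define $\mathcal S[G]=\sum_a\operatorname{Tr}(Q_aG)\,Q_a$, where $\operatorname{Tr}$ is the trace on $\mathbb R^{n_\Lambda}$. Then $x'^T\mathcal S[xx^T]x'=4q(x)\cdot q(x')$. Hence $\mathcal S$ preserves real positive semi-definite matrices.

Fix a real matrix $A_*\succ0$, and let $\mathcal D$ be the closed convex set of complex symmetric $A$ with $\operatorname{Re}A\succeq A_*$. For a polynomial $O$ and $t\ge0$ put

$$
Z_t(A)=\int e^{-\frac12x^TAx-t|q|^2}dx,\qquad
O_t(A)=\frac1{Z_t(A)}\int O\,e^{-\frac12x^TAx-t|q|^2}dx .
$$

Write $G_t(A)$ for $O_t(A)$ when $O=xx^T$.

**The representation.** *For every $t\ge0$ and $A\in\mathcal D$, $Z_t(A)\ne0$. Moreover, there is a random matrix $A_t\in\mathcal D$ such that, for all polynomials $O$,*

$$
O_t(A)=\mathbb E\,O_0(A_t).\qquad\text{In particular,}\quad\operatorname{Re}G_t(A)\succeq0 . \tag{4.2}
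$$

The proof combines the intermediate field of [12], a complex version of the stochastic form of the Polchinski flow [17,18], and the half-plane invariance familiar from matrix Dyson equations [19]. The difficulty is that the flow is defined only where $Z_t\ne0$, which is not known beforehand.

Call $t$ *regular* if $Z_s(A)\ne0$ on $[0,t]\times\mathcal D$ and each $O_s(A)$ is bounded there. The value $t=0$ is regular, because $A^{-1}$ is bounded on $\mathcal D$. Set $K_O=\sup_{\mathcal D}|O_0|$.

**The representation holds at regular $t$.** Let $\nabla_a$ be the holomorphic derivative along $Q_a$. Both $Z_t$ and $Z_tO_t$ are annihilated by $\partial_t+\sum_a\nabla_a^2$, and $\nabla_aZ_t/Z_t=-\frac12\operatorname{Tr}(Q_aG_t)$. Therefore

$$
\partial_tO_t=-\sum_a\nabla_a^2O_t+\sum_a\operatorname{Tr}(Q_aG_t)\,\nabla_aO_t . \tag{4.3}
$$

Let $G^-\succeq0$ be the negative part of $\operatorname{Re}G$, so that $\operatorname{Re}G+G^-\succeq0$. With independent real Brownian motions $B_a$, solve for $0\le s\le t$

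$$
dA_s=i\sqrt2\sum_aQ_a\,dB_a+\mathcal S\big[G_{t-s}(A_s)+G^-_{t-s}(A_s)\big]\,ds,\qquad A_0=A . \tag{4.4}
$$

Derivatives of moments with respect to $A$ are polynomials in moments. By regularity the drift is therefore bounded and Lipschitz on $\mathcal D$. Extending it by nearest-point projection onto $\mathcal D$ gives a unique global solution. The noise is imaginary and the real part of the drift is positive semi-definite, so the solution stays in $\mathcal D$.

Apply Itô's formula to $O_{t-s}(A_s)$. The martingale term has a bounded integrand, and (4.3) cancels all other terms except the one containing $G^-$:

$$
O_t(A)=\mathbb E\,O_0(A_t)-\mathbb E\int_0^t\sum_a\operatorname{Tr}\big(Q_aG^-_{t-s}(A_s)\big)\,\nabla_aO_{t-s}(A_s)\,ds . \tag{4.5}
$$

Now take $O=xx^T$. The first term is $\mathbb E A_t^{-1}$, whose real part is positive because $\operatorname{Re}A^{-1}=A^{-1}(\operatorname{Re}A)(A^{-1})^\dagger$.

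The Hilbert–Schmidt norm of $G^-$ is the distance from $\operatorname{Re}G$ to the positive cone. Equation (4.5) applies at every $t'\le t$, so the bounded function $\mu(s)=\sup_{\mathcal D}\|G_s^-\|$ satisfies

$$
\mu(t')\le K\int_0^{t'}\mu(s)\,ds
$$

with some finite $K$. Gronwall's inequality gives $\mu=0$. Then (4.5) reduces to (4.2), and

$$
\sup_{\mathcal D}|O_t|\le K_O . \tag{4.6}
$$

This bound does not depend on $t$.

**Every $t$ is regular.** Let $t$ be regular, and put $A'=A+i\sqrt2\sum_aB_a(s)Q_a$. Gaussian integration over $B(s)$ gives

$$
Z_{t+s}(A)=\mathbb E\,Z_t(A'),\qquad Z_{t+s}(A)\,O_{t+s}(A)=\mathbb E\,[Z_t(A')\,O_t(A')] . \tag{4.7}
$$

The segment from $A$ to $A'$ lies in $\mathcal D$. Integrating the logarithmic derivative of $Z_t$ along it and using (4.6), we find

$$
Z_t(A')=e^{\chi}Z_t(A),\qquad|\chi|\le K'|B(s)|,
$$

where $K'$ is independent of $t$ and $A$.

Choose $\delta>0$ with $\mathbb E\,e^{K'|B(\delta)|}\le\frac32$. For $s\le\delta$, (4.7) gives $|Z_{t+s}/Z_t-1|\le\frac12$ and $|O_{t+s}|\le3K_O$ throughout $\mathcal D$. Thus $t+\delta$ is regular. The step $\delta$ is independent of $t$, so all $t$ are regular and the representation is proved.

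### 4.2 Cut plane and $1/N$ expansion

For $g>0$ put $z=g^{-1/2}$. Rescaling $x$ gives, for a monomial of degree $2k$,

$$
\langle\mathcal O\rangle=z^k\,\mathcal O_1(zL). \tag{4.8}
$$

By Section 4.1 the right side is analytic for $\operatorname{Re}z>0$, which is the cut $g$ plane. Choose $A_*=(\operatorname{Re}z)L$. Then (4.2) and (3.1) give (2.5) for every $\Lambda$.

At fixed $N$, the cutoff versions of $\mathcal O$ and $\mathcal U\ge0$ converge in every $L^p$, $p<\infty$, of the free measure. Hence $\langle\mathcal O\rangle$ converges as $\Lambda\to\infty$ for $g>0$. By (2.5) and Vitali's theorem, it converges locally uniformly in the cut plane. This proves (i).

Appendix B shows that a complete $1/N^2$ expansion on a real interval extends to any domain in which the functions are analytic and locally bounded uniformly in $N$. Applying it to fact (a) on $[g_1/2,g_1]$ proves (ii). The estimates are uniform for $\beta$ in a compact interval, since $c$ may be replaced by any upper bound.

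The 't Hooft counting rules hold for the Taylor series of the $\mathcal O^{(h)}$, and therefore at all couplings. In particular the planar limit factorizes, and connected correlators of $r$ loops are $O(N^{2-2r})$.

### 4.3 Summation scheme

By (ii) and fact (b), a planar loop $\phi^{(0)}$ is analytic in $\mathbb C\setminus(-\infty,-g_0]$. The map

$$
g=\frac{4g_0w}{(1-w)^2}
$$

takes the unit disc onto this domain. The Taylor series in $w$ therefore converges for $|w|<1$, and substituting the map into $\sum a_jg^j$ gives (2.7).

To bound the coefficients, take $w=re^{i\alpha}$ with $|\alpha|<\pi$. Since $z$ is a positive multiple of $w^{-1/2}-w^{1/2}$,

$$
\cos\big(\tfrac12\arg g\big)=\frac{(1-r)\cos(\alpha/2)}{|1-w|}\ge\frac{1-r}4\,\Big|1+\frac wr\Big| .
$$

By (2.5), the function $(1+w/r)^k\phi^{(0)}$ is bounded by $(2k)!\,(2c/(1-r))^k$ on $|w|=r$. Apply Cauchy's estimate to it and multiply by the series of $(1+w/r)^{-k}$:

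$$
|b_n|\le r^{-n}\binom{n+k}{k}(2k)!\left(\frac{2c}{1-r}\right)^k .
$$

Choosing $r=n/(n+1)$ and using $\binom{n+k}k\le(n+1)^k$ gives (2.8), which proves (iii).

Each $a_j$ is a finite sum of integrals of products of $\Delta$. These integrals are elementary once the times are ordered. The scheme therefore needs no optimization and no calibration of the temperature.

### 4.4 Two-sided bounds

**The Stieltjes property.** We use the Herglotz representation in the following form. A function analytic in $\operatorname{Re}z>0$, with nonnegative real part and real on the real axis, equals

$$
\alpha z+\int_{[0,\infty)}\frac{z\,d\nu(s)}{z^2+s},\qquad\alpha\ge0,\quad\nu\ge0 .
$$

Suppose $f$ is analytic in the cut plane, real for $g>0$ and bounded as $g\to0^+$. Applying the representation to $f(z^{-2})/z$ shows that (2.9) is equivalent to

$$
\operatorname{Re}\big(\sqrt g\,f(g)\big)\ge0\qquad(|\arg g|<\pi). \tag{4.9}
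$$

Indeed, boundedness forces $\alpha=0$ and $\nu$ finite. The converse follows from $\sqrt g/(1+gs)=1/(z+s/z)$.

With the cutoff, (4.2) and (4.8) give (4.9) for the average of every nonnegative quadratic form in $x$. This includes $\phi(Y^2)$ and $x^TLx$. The measure $\nu$ of the latter has mass $n_\Lambda$, its value at $g=0$. Integration by parts gives $\langle x^TLx\rangle+4g\langle\mathcal U\rangle=n_\Lambda$, so

$$
\beta N^2\langle\phi(U)\rangle=\langle\mathcal U\rangle=\frac14\int\frac{s\,d\nu(s)}{1+gs}.
$$

Thus $\langle\phi(U)\rangle$ satisfies (4.9). So does $(F(g)-F(0))/g$, which is its average over the segment $[0,g]$. Condition (4.9) survives the limits $\Lambda\to\infty$ and $N\to\infty$, which proves (2.9).

**Padé approximants.** The Taylor coefficients of $f$ are $(-1)^n\int s^nd\nu$. We use the standard theory of Stieltjes series [20]:

- $f_{[n-1/n]}$ is the $n$-point Gauss quadrature of (2.9), and $f_{[n/n]}$ is the Radau quadrature with an additional node at $s=0$.
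- Both rules have nonnegative weights and are exact for polynomials of degree below $2n$.
- For $g>0$ they bound $f$ from below and above. They converge to $f$ if Carleman's condition $\sum_n(\int s^nd\nu)^{-1/2n}=\infty$ holds.

At finite $N$, Gaussian hypercontractivity gives $\|\mathcal U\|_p\le Kp^2$ for $p\ge2$. The unnormalized perturbative coefficients are then $O(K'^n n!)$. A bound of this form is preserved by division of series, so Carleman's condition holds.

At $N=\infty$, fact (b) places the support of $\nu$, and hence all nodes, in $[0,1/g_0]$. With $s=g_0^{-1}\sin^2(\theta/2)$,

$$
\frac1{1+gs}=\frac{1-w}{1+w}\Big(1+2\sum_{j\ge1}w^j\cos j\theta\Big).
$$

The terms with $j<2n$ form a polynomial in $s$ that both rules integrate exactly. The rest is at most $2w^{2n}$ in modulus, and each rule has total weight $f(0)$. This gives (2.10) and completes (iv).

**The critical coupling.** For $U=X^4$ we have $g_0=\tanh(\beta/2)/24$. Every diagram for $\phi(X^2)$ is, up to the sign $(-1)^n$, a sum of positive Matsubara terms. The zero modes alone give the series (A.4), with radius of convergence $\beta/48$. The true planar radius therefore lies between $\tanh(\beta/2)/24$ and $\beta/48$, so $g_0$ is asymptotically optimal at high temperature. This agrees with the critical curve $|g_c|\sim1/(48T)$ found in [6].

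### 4.5 Temperature dependence and KMS conditions

**Complex temperature.** Fix $g>0$, rescale the circle to unit length, and absorb $(\beta g)^{1/4}$ into $X$. The quartic coupling becomes one, and the quadratic form is diagonal with entries

$$
\lambda_m=g^{-1/2}\big(4\pi^2m^2\beta^{-3/2}+\beta^{1/2}\big).
$$

Their real parts are positive for $|\arg\beta|<\pi/3$. The proof of (3.1) applies with $c/\sigma$ replaced by $\sum_m1/\operatorname{Re}\lambda_m$, which is locally bounded in this sector. As in Section 4.2, the loops are analytic there and locally bounded uniformly in $N$.

Appendix B, now applied in the variable $\beta$, gives the first part of (v). In particular, there is no thermal phase transition at $g>0$, at any order in $1/N$.

**Real time.** For equal-time monomials consider

$$
\mathcal G_{\mathcal O\mathcal O'}(\zeta)=Z^{-1}\operatorname{Tr}_{\mathcal H}\big(e^{-(\beta-\zeta)H}\mathcal O\,e^{-\zeta H}\mathcal O'\big),\qquad0<\operatorname{Re}\zeta<\beta .
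$$

Insert energy eigenstates, with Gibbs weights $p_m$, and put $s=\operatorname{Re}\zeta/\beta$. Cauchy–Schwarz and $p_m^{1-s}p_n^s\le(1-s)p_m+sp_n$ show that $\mathcal G$ is analytic in the strip, with $|\mathcal G|^2\le\langle|\mathcal O|^2\rangle\langle|\mathcal O'|^2\rangle$. By (2.5) this bound is uniform in $N$.

Statement (ii) applies for real $\zeta$, and Appendix B extends it to the strip. The two-sided correlator is $\mathcal G(\beta/2+it)$, which completes (v). The KMS relation $\mathcal G_{\mathcal O\mathcal O'}(\zeta)=\mathcal G_{\mathcal O'\mathcal O}(\beta-\zeta)$ then holds for each coefficient of the expansion. This includes the $O(1)$ two-sided propagator of the fluctuations $N(\phi-\langle\phi\rangle)$.

**The one-matrix model.** In the notation of [2], let $\phi_3=\langle\phi(X^2)\rangle$, $\phi_4=y$, and $f_\pm=\phi_3\pm\phi_4$. Both $f_\pm$ have the form (2.9). Their free values are $f_+(0)=\frac12\coth(\beta/4)$ and $f_-(0)=\frac12\tanh(\beta/4)$. At first order the planar tadpole shifts the squared frequency by $8gc$. The approximants $[0/1]$ and $[0/0]$ therefore give, at $N=\infty$,

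$$
\frac{f_\pm(0)}{1+4gc\Big(1\pm\dfrac{\beta/2}{\sinh(\beta/2)}\Big)}\le f_\pm\le f_\pm(0). \tag{4.10}
$$

In particular $\phi_3-\phi_4\le1/(8T)$. Table 2 of [2] gives $\phi_3-\phi_4=0.0298$ at $T=4.772$, where the bound is $0.0262$. Those loop values cannot be the thermal values at that temperature.

The combination $\phi_3^2-\phi_4^2=f_+f_-$ equals $\frac14$ in the free theory. The numerics of [2] suggested that it stays independent of $T$ with interactions. This fails for every $g>0$, as we now show.

Let $\bar X=\beta^{-1}\int X\,d\tau$. Integration by parts in $\bar X$ gives

$$
\langle\phi(\bar X^2)\rangle+4g\langle\phi(\bar XX^3)\rangle=T .
$$

Put $a^4=\langle\phi(X^4)\rangle$ and $b^4=\langle\phi((X-\bar X)^4)\rangle$. Hölder's inequality gives $a^4-a^3b\le T/(4g)$. The Gaussian domination stated in Appendix A gives $b^4\le3(c-T)^2$, which tends to zero as $T\to\infty$. Hence $f_+\le2\phi_3\le2a^2=O(T^{1/2})$, uniformly in $N$. Since $f_\pm>0$ by (2.9),

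$$
0<\phi_3^2-\phi_4^2=O(T^{-1/2})\qquad(T\to\infty), \tag{4.11}
$$

and the combination is not constant.

## 5 Conclusion

For the models (2.1), the large $N$ thermofield loops at any coupling and temperature are determined by free thermal diagrams through (2.7), with the error controlled by (2.8). The thermodynamics and the function $y(T)$ obey the convergent bounds (2.10). The construction does not use the dynamical symmetry conjectured in [2], and it does not decide that conjecture. Keeping only the mode $m=0$, the same proofs give a complete $1/N$ expansion at arbitrary coupling for the corresponding multi-matrix integrals.

Three limitations remain. At strong coupling $1-w\simeq2\sqrt{g_0/g}$, so the estimates call for a number of orders proportional to $\sqrt{g/g_0}$ per digit, and we make no claim that the scheme is numerically faster than the bootstrap. A pure commutator interaction violates (4.1) and is not covered. Finally, imposing the singlet constraint adds an integral over the holonomy, which we have not treated.

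## A Loop space estimates

We prove facts (a) and (b). The method of iterating loop equations with Catalan weights follows [10,21].

**Gaussian domination.** The second derivative of $|q|^2$ along $v$ is

$$
2\sum_a(v^TQ_ax)^2+4q(x)\cdot q(v)\ge0 ,
$$

so $e^{-g\,\mathcal U}$ is even and log-concave for $g\ge0$. Hargé's inequality [22] states that reweighting a centered Gaussian measure by such a function cannot increase the average of a convex function. We apply it with the cutoff and then remove the cutoff.

In the free theory $\langle\phi(X_i^{2j})\rangle=c^j\,\mathrm{Cat}_j\,\gamma_j$, where $\mathrm{Cat}_j$ is the Catalan number. The Harer–Zagier recursion [23] reads

$$
\gamma_0=\gamma_1=1,\qquad\gamma_{j+1}=\gamma_j+\frac{j(j+1)}{4N^2}\gamma_{j-1},
$$

and gives $\gamma_j\le e^{j^3/N^2}$. By Hölder's inequality, every monomial of even degree $D$ therefore obeys

$$
|\langle\mathcal O\rangle|\le(4c)^{D/2}e^{D^3/N^2}\qquad(g\ge0). \tag{A.1}
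$$

**Loop equations.** Regard a monomial as an ordered list, $\mathcal O=\phi(X_i(\tau)C)\,\phi(C_2)\cdots\phi(C_r)$. Gaussian integration by parts in its first letter gives $\langle\mathcal O\rangle=\langle\mathcal T\mathcal O\rangle$. With $\epsilon=N^{-2}$, the operator $\mathcal T$ is the sum of three operations.

- *Splitting.* For each decomposition $C=C'X_i(\tau')C''$, replace the first loop by $\Delta(\tau-\tau')\,\phi(C')\phi(C'')$.
- *Joining.* For each decomposition $C_j=C'X_i(\tau')C''$ with $j\ge2$, replace the first and $j$-th loops by $\epsilon\,\Delta(\tau-\tau')\,\phi(CC''C')$.
- *Vertex.* Replace the first loop by $-g\int_0^\beta d\tau'\,\Delta(\tau-\tau')\,\phi(C\,U_i(\tau'))$.

Give a loop of length $\ell$ the weight $\rho(\ell)=(4c)^{\ell/2}\mathrm{Cat}_\ell$, and a monomial the product $\rho(\mathcal O)$ of the weights of its loops. Measure a linear combination by summing or integrating absolute coefficients times weights. We use

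$$
\sum_{a+b=\ell-2}\mathrm{Cat}_a\mathrm{Cat}_b=\mathrm{Cat}_{\ell-1},\qquad
\mathrm{Cat}_{\ell+1}\le4\,\mathrm{Cat}_\ell,\qquad
\frac{4^\ell}{(\ell+1)^2}\le\mathrm{Cat}_\ell\le4^\ell .
$$

Together with (2.2), these show that on a monomial of degree $D$ the three operations multiply the norm by at most

$$
\tfrac14,\qquad|\epsilon|D^5/64,\qquad256\,uc\,|g| , \tag{A.2}
$$

respectively.

**Proof of (a).** Start from $\mathcal R_0=\mathcal O$ and write $\mathcal T\mathcal R_{p-1}=t_p+\mathcal R_p$, where $t_p$ is the constant term. Then $t_p=\sum_ht_{p,h}(g)\,\epsilon^h$ is a polynomial in $g$ and $\epsilon$, and $\mathcal R_p$ has degree at most $2k+2p$.

Put $\epsilon_p=(2k+2p)^{-5}$. For complex $|g|\le g_1$ and $|\epsilon|\le\epsilon_p$, (A.2) and Cauchy's estimate give

$$
|t_p|+\|\mathcal R_p\|\le(3/4)^p\rho(\mathcal O),\qquad|t_{p,h}|\le(3/4)^p\,\epsilon_p^{-h}\rho(\mathcal O). \tag{A.3}
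$$

Hence $\mathcal O^{(h)}=\sum_pt_{p,h}$ converges uniformly for $|g|\le g_1$.

For real $0\le g\le g_1$ we have exactly

$$
\langle\mathcal O\rangle=\sum_{p\le P}t_p(g,N^{-2})+\langle\mathcal R_P\rangle .
$$

Take $P=\lfloor N^{1/5}\rfloor$, so that $N^{-2}\le\epsilon_P/2$ for large $N$. By (A.1) and (A.3), $\langle\mathcal R_P\rangle$ decays faster than any power of $N$. So do the tails $\sum_{p>P}t_{p,h}$. The terms with $h\ge J$ contribute at most

$$
2\rho(\mathcal O)\,N^{-2J}\sum_p(3/4)^p\,\epsilon_p^{-J}=O(N^{-2J}).
$$

This gives (2.6). The same loop equations determine the Feynman series order by order in $g$, which identifies the Taylor series of $\mathcal O^{(h)}$.

**Proof of (b).** At $\epsilon=0$ the series factorize. By induction in the loop equation, the $n$-th planar coefficient of a loop of length $2k$ is at most $c^k(uc)^nm_{k,n}$ in modulus. Here $m_{0,n}=\delta_{n0}$, $m_{k,-1}=0$, and

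$$
m_{k,n}=\sum_{k'+k''=k-1}\ \sum_{n'+n''=n}m_{k',n'}\,m_{k'',n''}+4\,m_{k+1,n-1}.
$$

This is the recursion of the planar quartic matrix integral, whose solution [24] is

$$
m_{k,n}=12^n\,\frac{(2k)!}{k!\,(k-1)!}\,\frac{(2n+k-1)!}{n!\,(n+k+1)!}. \tag{A.4}
$$

Since $m_{k,n}^{1/n}\to48$, the radius of convergence is at least $g_0$.

## B Continuation of the $1/N$ expansion

*Let $\psi_N$ be analytic in a connected open set $V\subset\mathbb C$ and locally bounded uniformly in $N$. Suppose that, for every $J$,*

$$
\psi_N=\sum_{h<J}\psi^{(h)}N^{-2h}+O(N^{-2J})
$$

*uniformly on a compact real interval $I\subset V$ of positive length. Then each $\psi^{(h)}$ extends analytically to $V$, and the expansion holds locally uniformly there.*

Let $\Gamma\subset V$ be the compact closure of a connected open set containing $I$. The two-constants theorem gives a larger compact set $\Gamma'\subset V$ and $\eta\in(0,1)$ such that every function analytic in $V$ obeys

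$$
\sup_\Gamma|\psi|\le\big(\sup_I|\psi|\big)^\eta\,\big(\sup_{\Gamma'}|\psi|\big)^{1-\eta}. \tag{B.1}
$$

Decreasing $\eta$ if necessary, we take it irrational.

Fix $J$, and define analytic functions $\psi^{(h)}_N$ by Richardson extrapolation:

$$
\psi_{jN}=\sum_{h<J}\psi_N^{(h)}\,(jN)^{-2h},\qquad j=1,\dots,J . \tag{B.2}
$$

Inverting a fixed Vandermonde matrix gives $\psi_N^{(h)}=O(N^{2h})$ on $\Gamma'$, and $\psi_N^{(h)}-\psi^{(h)}=O(N^{2h-2J})$ on $I$. By (B.1),

$$
\sup_\Gamma\big|\psi^{(h)}_{N'}-\psi^{(h)}_N\big|=O(N^{2h-2J\eta})\qquad(N\le N'\le2N).
$$

Now sum over dyadic scales. If $h<J\eta$, then $\psi_N^{(h)}$ converges on $\Gamma$ with error $O(N^{2h-2J\eta})$, and its limit continues $\psi^{(h)}$ analytically. If $h>J\eta$, then $\psi^{(h)}_N=O(N^{2h-2J\eta})$. Equation (B.2) with $j=1$ becomes

$$
\psi_N=\sum_{h<J\eta}\psi^{(h)}N^{-2h}+O(N^{-2J\eta})\qquad\text{on }\Gamma .
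$$

The continuations obtained from different $J$ and $\Gamma$ agree, because they agree on $I$. Since $J$ is arbitrary, the claim follows. The constants are uniform in any additional parameters for which the hypotheses are uniform.
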